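\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\hyp}{\mathrm{hyp}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tys}{tys}
\DeclareMathOperator{\Tys}{Tys}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{introthm}{Theorem}

\title{Trace Systoles and Reordered Circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
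Let $\Sigma$ be a compact surface with $\chi(\Sigma)<0$, orientable or not. We show that if a representation of $\pi_1(\Sigma)$ into $\PSL(2,\C)$ is loxodromic on essential simple closed curves, then all its traces are bounded in modulus by those of a single hyperbolic structure. It follows that on every closed surface the optimal bound for the trace systole over $\SL(2,\C)$ is the optimal bound over hyperbolic structures. We then show that Bowditch's question on non-Fuchsian representations has a negative answer for homeomorphisms of the circle. In every genus at least $2$ and for every admissible Euler number, there is an action in which all non-trivial elements have north-south dynamics.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a compact connected surface with $\chi(\Sigma)<0$ and fundamental group $\Gamma$. A simple closed curve is \emph{essential} if it is not parallel to the boundary and bounds neither a disk nor a M\"obius band. For $A\in\PGL(2,\C)=\PSL(2,\C)$ we write $|\tr A|$ for the modulus of the trace of a representative with $|\det|=1$, and $\ell(A)$ for the translation length in $\HH^3$. When $\Sigma$ is not a pair of pants, Palesi \cite{Pa} defines the \emph{trace systole} of a representation $\rho$ by
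$$\tys(\rho)=\inf\{|\tr\rho(\gamma)| \ : \ \gamma \text{ an essential simple closed curve}\}.$$
For $\Sigma$ closed, $\Tys(\Sigma)$ is the supremum of $\tys$ over representations into $\SL(2,\C)$. For $\Sigma$ with boundary, $\Tys_\B(\Sigma)$ is its supremum over the relative character variety $\X_\B(\Sigma)$ with boundary traces $\B=(b_1,\dots,b_p)$.

Using Markoff maps, Palesi computed these constants for the one-holed torus and for the closed non-orientable surface $N_3$ of genus $3$. For $N_3$ the value is attained by a hyperbolic structure. Our first aim is to explain this and to extend it to all surfaces.

By a hyperbolic structure we mean a hyperbolic metric of finite area in which each boundary component is a closed geodesic or a cusp. Its holonomy $j$ takes values in $\PGL(2,\R)\subset\PSL(2,\C)$, and for a closed geodesic $\gamma$ of length $l$,
\begin{equation}\label{eq:trl}
|\tr j(\gamma)|=\begin{cases}2\cosh(l/2)&\text{if $\gamma$ is two-sided,}\\ 2\sinh(l/2)&\text{if $\gamma$ is one-sided.}\end{cases}
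\end{equation}
We say that $j$ \emph{trace-dominates} $\rho$ if $|\tr\rho(\gamma)|\le|\tr j(\gamma)|$ for all $\gamma\in\Gamma$, and $\ell(\rho(c))=\ell(j(c))$ for each boundary component $c$.

\begin{introthm}\label{t:dom}
Let $\rho:\Gamma\to\PSL(2,\C)$ be a representation such that no essential simple closed curve has trace in $[-2,2]$. Then $\rho$ is trace-dominated by a hyperbolic structure on $\Sigma$.
\end{introthm}

For orientable surfaces this follows from known results on domination of translation lengths, since $|\tr A|\le2\cosh(\ell(A)/2)$. These are due to Deroin--Tholozan \cite{DT} for closed surfaces (see also Gu\'eritaud--Kassel--Wolff \cite{GKW} for real representations) and to Gupta--Su \cite{GS} for surfaces with boundary. The new case is the non-orientable one. There, comparing lengths is not enough: a one-sided curve must be bounded by the smaller quantity $2\sinh(l/2)$, which also constrains its rotation angle. As in \cite{GS}, we obtain $j$ by unbending a pleated surface. We compare traces using the positivity of monodromy matrices in shear coordinates, which goes back to Fock--Goncharov \cite{FG}; see Dupont--Palesi \cite{DP} for the non-orientable setting.

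Write $\Tys^\hyp(\Sigma)$ for the supremum of $\tys$ over hyperbolic structures on a closed surface. Write $\Tys^\hyp_\B(\Sigma)$ for the supremum over structures whose $i$-th boundary length is the translation length of an element of trace $b_i$.

\begin{introthm}\label{t:tys}\
\begin{enumerate}
\item If $\Sigma$ is closed, then $\Tys(\Sigma)=\Tys^\hyp(\Sigma)$.
\item If $\Sigma$ has boundary and is not a pair of pants, then $\Tys_\B(\Sigma)\le\Tys^\hyp_\B(\Sigma)$ for all $\B\in\C^p$. Equality holds whenever $\X_\B(\Sigma)$ contains a lift of the holonomy of a hyperbolic structure.
\end{enumerate}
\end{introthm}

The second theme of \cite{Pa} is Question C of Bowditch \cite{Bo}. For a closed orientable surface $\Sigma_g$, it asks whether a representation into $\PSL(2,\R)$ that is hyperbolic on every essential simple closed curve must be Fuchsian, that is, have Euler number $e=\pm(2g-2)$. March\'e--Wolff \cite{MW} proved this for $g=2$, and Palesi gave another proof for $e=\pm1$ in that genus. Lin \cite{Lin} excluded $e=0$ in every genus, and Wan \cite{Wan} showed that the exceptions with $0<|e|\le g-1$ form a null set.

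The question makes sense for any action by orientation-preserving homeomorphisms of the circle. Call such a homeomorphism \emph{hyperbolic} if it has exactly two fixed points, one attracting and one repelling. The Milnor--Wood inequality $|e|\le2g-2$ still holds, and by Matsumoto's theorem \cite{Ma} equality characterizes the actions that are semi-conjugate to Fuchsian ones. We show that here the answer is negative, even if all closed curves are allowed.

\begin{introthm}\label{t:circ}
Let $g\ge2$ and let $e$ be an integer with $|e|\le2g-2$. There is a representation $\pi_1(\Sigma_g)\to\mathrm{Homeo}_+(S^1)$ of Euler number $e$ that sends every non-trivial element to a hyperbolic homeomorphism.
\end{introthm}

So the theorems of March\'e--Wolff, Palesi and Lin have no proof by the topological dynamics of the circle alone. Our actions come from changing the cyclic orders at the branch points of a real tree. Trees with such cyclic orders, and their Euler numbers, were introduced by Wolff \cite{Wo} to compactify character varieties. The first groups whose elements are each conjugate to M\"obius maps, but which are not conjugate to M\"obius groups, were built by Kova\v{c}evi\'c \cite{Ko} by a different method.

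These results fall short of the main open problems of the subject. Theorem \ref{t:tys} reduces the complex systolic problem to the hyperbolic one but does not solve the latter. We also do not prove the higher genus version of Bowditch's conjecture that his trace conditions characterize quasi-Fuchsian representations, whose punctured torus case is proved in \cite{TZZ}.

\medskip
\textbf{Plan of the paper.} Section \ref{s:fr} recalls framings and shears. Section \ref{s:dom} proves Theorem \ref{t:dom}, first for surfaces with boundary and then for closed surfaces. In Section \ref{s:tys} we deduce Theorem \ref{t:tys} and some explicit bounds. Section \ref{s:circ} is independent of the others and proves Theorem \ref{t:circ}.

\section{Framed representations}\label{s:fr}

In this section $\Sigma$ has non-empty boundary. None of the constructions uses an orientation.

\subsection{Generic triangulations}
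Let $V$ be the set of boundary components of the universal cover $\widetilde\Sigma$. An ideal triangulation of the interior of $\Sigma$ lifts to a triangulation with vertex set $V$.

\begin{Definition}
A \emph{framing} of $\rho$ is a $\rho$-equivariant map $\xi:V\to\C\mathrm P^1$. An edge is \emph{degenerate} if the two ends of a lift have the same image under $\xi$. A triangulation is \emph{generic} if it has no degenerate edge.
\end{Definition}

A framing is a choice of one fixed point for each boundary holonomy, so framings always exist. The next lemma is a version of a result of Allegretti--Bridgeland \cite{AB}. We give a proof that covers non-orientable surfaces.

\begin{Lemma}\label{l:gen}
If $\xi$ takes at least three values, then there is a generic triangulation.
\end{Lemma}

\begin{proof}
Take a triangulation with the least number of degenerate edges, and suppose this number is positive. A triangle has $0$, $1$ or $3$ degenerate sides, and we call this number its type.

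Consider a lifted triangle of type $1$, with values $a,a,b$ and degenerate side $E$. The two triangles adjacent to $E$ are distinct in $\Sigma$, since otherwise a second side of our triangle would project to the same edge as $E$ and be degenerate. So $E$ can be flipped. By minimality the new edge is degenerate. Hence the triangle across $E$ also has values $a,a,b$.

It follows that triangles of type $3$ are adjacent only to triangles of type $3$. As $\xi$ is not constant, there are none. It also follows that adjacent triangles of type $1$ carry the same two values. As $\xi$ takes at least three values, some triangle of type $1$ is adjacent to one of type $0$. These two triangles and the one across the degenerate side are distinct in $\Sigma$. They form a pentagon with values $a,b,a,b,c$, where $c\notin\{a,b\}$. Replace its two diagonals by the two diagonals issuing from $c$. This lowers the number of degenerate edges, a contradiction.
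\end{proof}

\subsection{Shears}\label{ss:shear}
Fix a generic triangulation. Given $p\in V$, choose a coordinate on $\C\mathrm P^1$ with $\xi(p)=\infty$, and list the neighbors $(u_n)_{n\in\Z}$ of $p$ in order. The \emph{gaps} at $p$ are the non-zero numbers
$$d_n=\xi(u_{n+1})-\xi(u_n).$$
The \emph{shear} of the edge $pu_n$ is $x=d_n/d_{n-1}$. It is a cross-ratio of the four points around the edge. It is replaced by its inverse if we reverse the order of the neighbors, and also if we exchange the two ends of the edge.

Glue ideal hyperbolic triangles in the pattern of the triangulation, so that the triangles $(u_{n-1},u_n,p)$ and $(u_n,u_{n+1},p)$ are placed like $(-1,0,\infty)$ and $(0,|x|,\infty)$ in the upper half-plane. By the symmetries of $x$ this rule is well defined. The product of the shears over one period of $(u_n)$ is the linear part of the boundary holonomy at $p$, seen as an affine map. So the completion of the glued surface is a hyperbolic structure whose boundary lengths are the translation lengths of the boundary holonomies of $\rho$.

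We call its holonomy $j$ the \emph{unbending} of $(\rho,\xi)$. The ideal vertices define a framing $\xi_j$ of $j$. Its gaps at $p$ are the numbers $|d_n|$, up to a common factor.

\subsection{Monodromy}\label{ss:mono}
A \emph{frame} is a lifted triangle with ordered vertices $f=(a,b,v)$. We think of it as being entered through the side $ab$. Let $F(f)$ be the M\"obius map sending $(0,\infty,1)$ to $(\xi(a),\xi(b),\xi(v))$. The \emph{transition} from $f$ to $f'$ is $F(f)^{-1}F(f')$. Since $F(\gamma f)=\rho(\gamma)F(f)$, the transition from $f$ to $\gamma f$ is conjugate to $\rho(\gamma)$.

We use two moves. A \emph{swap} replaces $(a,b,v)$ by $(b,a,v)$. A \emph{step} replaces $(a,b,v)$ by $(v,b,w)$, where $w$ is the vertex across $vb$. Their transitions are $z\mapsto1/z$ and $z\mapsto xz+1$, where $x$ is the shear of $vb$ computed at $b$ in the order $a,v,w$. The corresponding matrices are
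\begin{equation}\label{eq:moves}
\begin{pmatrix}0&1\\1&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}x&1\\0&1\end{pmatrix}.
\end{equation}
A path entering a triangle through $ab$ leaves it through $vb$ by a step, or through $va$ by a swap followed by a step.

\section{Trace domination}\label{s:dom}

For a complex matrix $M$ and a real matrix $P$, write $M\preceq P$ if $|M_{rs}|\le P_{rs}$ for all entries and $|\det M|=|\det P|\ne0$. By the triangle inequality this relation is preserved under products. It implies
\begin{equation}\label{eq:prec}
\frac{|M_{11}+M_{22}|}{\sqrt{|\det M|}}\le\frac{P_{11}+P_{22}}{\sqrt{|\det P|}}.
\end{equation}
The sign of $\det P$ plays no role. This is why the argument applies to one-sided curves.

\subsection{Surfaces with boundary}

\begin{Lemma}\label{l:dom}
If $\rho$ has a framing that takes at least three values, then $\rho$ is trace-dominated by a hyperbolic structure.
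\end{Lemma}

\begin{proof}
Choose a generic triangulation by Lemma \ref{l:gen}, and let $j$ be the unbending. It has the required boundary lengths. An element $\gamma\neq1$ has an axis in the tree dual to the lifted triangulation. Following this axis for one period, and adding a final swap if necessary, we pass from a frame $f$ to $\gamma f$ by swaps and steps. So $\rho(\gamma)$ is conjugate to a product $M$ of matrices \eqref{eq:moves}. The same moves for $\xi_j$ show that $j(\gamma)$ is conjugate to the product $P$ in which each $x$ is replaced by $|x|$. Then $M\preceq P$, and \eqref{eq:prec} applies.
\end{proof}

\begin{Lemma}\label{l:red}
Suppose that no non-separating simple closed curve has trace $0$. If $\rho$ has a framing that takes at most two values, then $\rho(\Gamma)$ fixes a point of $\C\mathrm P^1$.
\end{Lemma}

\begin{proof}
The image of the framing is invariant, so we may assume that it has two points. Each boundary element fixes one of them, hence both. The action on these points therefore factors through the first homology, modulo $2$, of the closed surface obtained by capping off $\Sigma$. This group is generated by non-separating simple closed curves. None of them exchanges the two points, because a M\"obius map that exchanges two points has trace $0$.
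\end{proof}

The following proposition contains Theorem \ref{t:dom} for surfaces with boundary.

\begin{Proposition}\label{p:bd}
Suppose that $\Sigma$ has boundary and that no non-separating simple closed curve has trace $0$ under $\rho$. Then $\rho$ is trace-dominated by a hyperbolic structure.
\end{Proposition}

\begin{proof}
By the two lemmas we may assume that $\rho(\gamma)z=m(\gamma)z+t(\gamma)$, where $m:\Gamma\to\C^*$ is a homomorphism and $t$ is a cocycle. Traces and translation lengths depend only on $m$, so we are free to change $t$. As $\Gamma$ is free of rank at least $2$, the space of cocycles has dimension at least $2$. We choose $t$ so that Lemma \ref{l:dom} applies. All boundary components other than the one specified below are framed by $\infty$.

Suppose that $m(c)\ne1$ for some boundary element $c$. Choose $t$ which is not a coboundary. Then $\rho(\Gamma)$ does not fix the finite fixed point $z_0$ of $\rho(c)$. So $\rho(\Gamma)$ is not abelian, and contains a non-trivial translation. The orbit of $z_0$ is infinite, and we frame $c$ by $z_0$.

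Suppose now that $m$ is trivial on all boundary elements. Pick one of them, $c$, and a cocycle $t\ne0$ with $t(c)=0$. Then $\rho(c)$ is the identity and $\rho(\Gamma)$ is non-trivial. If $\rho(\Gamma)$ had order $2$, all boundary elements would act trivially, since they act by translations. As in Lemma \ref{l:red}, some non-separating simple closed curve would then be sent to an involution and have trace $0$. So $\rho(\Gamma)$ has at least three elements, and some orbit has at least three points. We frame $c$ by a point of this orbit.
\end{proof}

\subsection{Closed surfaces}\label{ss:closed}
Let $\Sigma$ be closed. Choose an oriented, two-sided, non-separating simple closed curve $c$, and let $\Sigma'$ be the surface obtained by cutting along it. If $\Sigma\ne N_3$, we can and do choose $c$ so that $\Sigma'$ contains a one-holed torus. If $\Sigma=N_3$, then $\Sigma'$ is a two-holed projective plane.

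\begin{Lemma}\label{l:irr}
If $\rho$ satisfies the hypothesis of Theorem \ref{t:dom}, then $\rho(\pi_1(\Sigma'))$ fixes no point of $\C\mathrm P^1$.
\end{Lemma}

\begin{proof}
Suppose that it does, and let $m:\pi_1(\Sigma')\to\C^*$ be the linear part. If $\Sigma\ne N_3$, the boundary of a one-holed torus in $\Sigma'$ is essential in $\Sigma$ and is a commutator. It has trace $\pm2$, a contradiction.

If $\Sigma=N_3$, let $c_1,c_2$ be the boundary curves of $\Sigma'$. Both are conjugate to $c^{\pm1}$ in $\Gamma$, so $m(c_2)=m(c_1)^{\pm1}$. The surface $\Sigma'$ contains two one-sided simple closed curves. Up to sign, twice their homology classes are $c_1+c_2$ and $c_1-c_2$. One of these curves therefore has $m=\pm1$, hence trace $\pm2$ or $0$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dom} for closed surfaces]
The element $\rho(c)$ is loxodromic. Send each lift of $c$ in $\widetilde\Sigma$ to the attracting fixed point of the corresponding conjugate of $\rho(c)$. This equivariant map $\xi$ restricts to a framing on each copy of $\widetilde{\Sigma'}$. By Lemmas \ref{l:irr}, \ref{l:red} and \ref{l:gen}, there is a generic triangulation of $\Sigma'$. We give $\Sigma'$ the unbent hyperbolic structure of Section \ref{ss:shear}.

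\smallskip
\emph{Step 1: gluing along $c$.} Let $p$ be the lift of $c$ preserved by $c\in\Gamma$. Choose a coordinate in which $\rho(c)z=mz$ with $|m|>1$, so that $\xi(p)=\infty$. Let $(u_n)$ and $(v_n)$ be the neighbors of $p$ on its two sides, indexed so that $c^{-1}$ increases the indices. Put
$$d_n=\xi(u_{n+1})-\xi(u_n),\qquad d'_n=\xi(v_n)-\xi(v_{n+1}).$$
Both $\xi(u_n)$ and $\xi(v_n)$ tend to $0$ geometrically as $n\to+\infty$. Hence
\begin{equation}\label{eq:sum}
\xi(u_n)=-\sum_{i\ge n}d_i,\qquad \xi(v_n)=\sum_{i\ge n}d'_i,
\end{equation}
and these series converge absolutely.

Place the two copies of $\widetilde{\Sigma'}$ adjacent to $p$ in the upper half-plane, so that their ideal vertices are at
\begin{equation}\label{eq:sumj}
\xi_j(p)=\infty,\qquad \xi_j(u_n)=-\sum_{i\ge n}|d_i|,\qquad \xi_j(v_n)=\sum_{i\ge n}|d'_i|.
\end{equation}
This is possible because the gaps of the unbent structure are proportional to the moduli of the gaps of $\xi$. The two copies lie on opposite sides of the geodesic $(0,\infty)$, which bounds both of them. On both, $c$ acts by $z\mapsto|m|z$. So \eqref{eq:sumj} prescribes an isometric gluing of the two boundary geodesics of $\Sigma'$. We obtain a hyperbolic structure $j$ on $\Sigma$ in which the triangles spiral onto $c$.

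\smallskip
\emph{Step 2: crossing $c$.} We add a third move to those of Section \ref{ss:mono}. A \emph{jump} replaces the frame $(u_r,p,u_{r+1})$ by $(v_{s+1},p,v_s)$, or does the same with the two sides exchanged. By \eqref{eq:sum} its transition is
$$z\longmapsto\frac{d'_s\,z+\xi(v_{s+1})-\xi(u_r)}{d_r},
\qquad\text{with matrix}\qquad
M=\begin{pmatrix}d'_s&\sum_{i\ge r}d_i+\sum_{i>s}d'_i\\0&d_r\end{pmatrix}.$$
By \eqref{eq:sumj}, the transition for $\xi_j$ has the matrix $P$ obtained by replacing every $d_i$ and $d'_i$ by its modulus. Thus $M\preceq P$.

\smallskip
\emph{Step 3: comparison.} If $\gamma$ is conjugate to a power of $c$, it is two-sided and $\ell(\rho(\gamma))=\ell(j(\gamma))$. The inequality then follows from \eqref{eq:trl}. Otherwise the closed geodesic of $\gamma$ for $j$ is transverse to $c$ and to the sides of the triangles. It crosses $c$ finitely many times. Near each crossing it passes through all the triangles $(u_i,p,u_{i+1})$ with $i\ge r$, and then through all the triangles $(v_{i+1},p,v_i)$ with $i\ge s$, for some $r,s$ and up to exchanging the sides. Outside these portions it crosses finitely many edges. So finitely many swaps, steps and jumps lead from some frame $f$ to $\gamma f$. Multiplying their matrices and applying \eqref{eq:prec} gives $|\tr\rho(\gamma)|\le|\tr j(\gamma)|$.
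\end{proof}

\section{Trace systoles}\label{s:tys}

A representation not covered by Theorem \ref{t:dom} has trace systole at most $2$. Since one-sided geodesics can have arbitrarily small trace, we need the following lemma to deal with this case.

\begin{Lemma}\label{l:two}
If $\Sigma$ is closed, then $\Tys^\hyp(\Sigma)\ge2$.
\end{Lemma}

\begin{proof}
Let $c$ and $\Sigma'$ be as in Section \ref{ss:closed}. Intersection with a co-oriented arc joining the two boundary components defines a homomorphism $h:\pi_1(\Sigma')\to\Z$, equal to $\pm1$ on both of them. For $\varepsilon>0$, let $\gamma$ act by $z\mapsto e^{\varepsilon h(\gamma)}z$. All traces of this representation have modulus at least $2$. Proposition \ref{p:bd} gives a hyperbolic structure on $\Sigma'$ with the same property and with both boundary lengths equal to $\varepsilon$. Glue the two boundary components to recover $\Sigma$. For small $\varepsilon$, the collar lemma in the orientation cover shows that every closed geodesic crossing $c$ has length at least $2\operatorname{arcsinh}1$. By \eqref{eq:trl} its trace also has modulus at least $2$.
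\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tys}]
(1) If $\tys(\rho)>2$, Theorem \ref{t:dom} gives a hyperbolic structure $j$ with $\tys(\rho)\le\tys(j)$. With Lemma \ref{l:two} this proves $\Tys(\Sigma)\le\Tys^\hyp(\Sigma)$. Conversely, every discrete torsion-free subgroup of $\PSL(2,\C)$ lifts to $\SL(2,\C)$ by a theorem of Culler \cite{Cu}. So every holonomy lifts, and equality holds.

(2) If $\tys(\rho)>0$, Proposition \ref{p:bd} applies, and the inequality follows. Suppose that $\X_\B(\Sigma)$ contains a lift of a holonomy $j_0$. Any hyperbolic structure with the same boundary lengths is joined to $j_0$ by a path of such structures. We lift this path continuously to $\SL(2,\C)$. The boundary traces remain constant along the lift, so its endpoint lies in $\X_\B(\Sigma)$. This gives the reverse inequality.
\end{proof}

Known hyperbolic inequalities now extend to all complex representations. We record two examples.

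\begin{Corollary}\
\begin{enumerate}
\item If $\Sigma$ is closed, then $\Tys(\Sigma)\le1/\sin\big(\frac{\pi}{6-6\chi(\Sigma)}\big)$.
\item Every representation of the three-holed projective plane with boundary traces in $[-2,2]$ has trace systole at most $4$, and this bound is attained by a hyperbolic structure with three cusps.
\end{enumerate}
\end{Corollary}

\begin{proof}
(1) By Bavard \cite{Ba}, the radius $r$ of an embedded disk in a closed hyperbolic surface satisfies $2\cosh r\le1/\sin\big(\pi/(6-6\chi)\big)$. Apply this with $r$ equal to half the systole, and use \eqref{eq:trl}.

(2) Huang--Norbury \cite{HN} show that every hyperbolic projective plane with three cusps has a one-sided simple closed geodesic with trace of modulus at most $4$. They also show that the surface given by the Markoff quad $(4,4,4,4)$ has no essential simple closed curve of smaller trace. Now apply Theorem \ref{t:tys}(2).
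\end{proof}

\section{Bowditch's question for circle homeomorphisms}\label{s:circ}

In this section $\Sigma=\Sigma_g$ is closed and oriented, with a fixed hyperbolic metric.

\subsection{Reordering the fixed points}
Choose a minimal measured geodesic lamination $\nu$ whose complementary regions are ideal triangles $\Delta_1,\dots,\Delta_{4g-4}$. Let $T$ be the real tree dual to its lift. Every non-trivial $\gamma\in\Gamma$ acts on $T$ by a non-zero translation along an axis \cite{MS}. The branch points of $T$ correspond to the lifts of the $\Delta_i$, and each has three branches.

Let $E\subset\partial\HH^2$ be the countable set of fixed points $\gamma^\pm$ of non-trivial elements. We identify $\gamma^\pm$ with the ends of the axis of $\gamma$ in $T$. This identification is injective: if two axes share a ray, then the commutator of the two elements fixes a point, so they commute. Three distinct points $a,b,c\in E$ span a tripod in $T$, whose center is a branch point. Their cyclic order $o(a,b,c)\in\{\pm1\}$ in $\partial\HH^2$ is the cyclic order of the three corresponding sides of the lifted triangle.

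\begin{Definition}
For $\sigma=(\sigma_1,\dots,\sigma_{4g-4})\in\{\pm1\}^{4g-4}$, put
$$o_\sigma(a,b,c)=\sigma_i\,o(a,b,c),$$
where the center of $a,b,c$ corresponds to a lift of $\Delta_i$. Put $o_\sigma(a,b,c)=0$ if two of the points coincide.
\end{Definition}

\begin{Lemma}\label{l:order}
The function $o_\sigma$ is a $\Gamma$-invariant cyclic order on $E$. For distinct $a,b\in E$, both open arcs between $a$ and $b$ in this order are non-empty.
\end{Lemma}

\begin{proof}
Invariance is clear. A finite subset of $E$ spans a subtree with finitely many branch points, all trivalent. Any choice of cyclic orders at these branch points comes from an embedding of the subtree in the plane. For the choice given by $\sigma$, the resulting cyclic order on the ends is $o_\sigma$. So $o_\sigma$ is a cyclic order on every finite subset, hence on $E$.

The geodesic $ab\subset\HH^2$ crosses the lift of $\nu$, since $a$ and $b$ are distinct ends of $T$. The lamination $\nu$ is not orientable, because it has a triangular complementary region. Its orientation double cover is thus connected and carries a transverse measure of full support, so it is minimal. Consequently every half-leaf of $\nu$ crosses, in both directions, any transverse arc of positive measure.

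Apply this to a side of a spike of $\Delta_1$. We find lifts of $\Delta_1$ with a spike crossing $ab$ from the left, and others with a spike crossing from the right. Choose points $c,c'\in E$ beyond the third side of one triangle of each kind. Then $o(a,c,b)=-o(a,c',b)$, and both centers are lifts of $\Delta_1$. Hence $o_\sigma(a,c,b)=-o_\sigma(a,c',b)$.
\end{proof}

By Cantor's theorem on countable dense orders, $(E,o_\sigma)$ is isomorphic to $\Q/\Z$. Its completion is a circle $S_\sigma$, and the action of $\Gamma$ on $E$ extends to a representation
$$\rho_\sigma:\Gamma\longrightarrow\mathrm{Homeo}_+(S_\sigma).$$
When all $\sigma_i$ equal $+1$, this is the Fuchsian action on $\partial\HH^2$.

\begin{Proposition}\label{p:ns}
For every $\gamma\ne1$, the homeomorphism $\rho_\sigma(\gamma)$ is hyperbolic, with attracting fixed point $\gamma^+$ and repelling fixed point $\gamma^-$.
\end{Proposition}

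\begin{proof}
Identify the axis of $\gamma$ in $T$ with $\R$, so that $\gamma$ acts by $t\mapsto t+l$ with $l>0$. Let $q:E\setminus\{\gamma^\pm\}\to\R$ be the projection to the axis. Let $I$ be one of the two open arcs of $S_\sigma$ between $\gamma^-$ and $\gamma^+$, ordered from $\gamma^-$ to $\gamma^+$. It is preserved by $\rho_\sigma(\gamma)$.

In a planar tree, the branches on one side of a line occur in the order of their attaching points. So for $a,b\in I\cap E$, the inequality $q(a)<q(b)$ implies $a<b$. Since $q(\gamma^na)=q(a)+nl$, the sequence $(\gamma^na)_{n\in\Z}$ is increasing and has no upper or lower bound in $I\cap E$. As $E$ is dense, the intervals $[\gamma^na,\gamma^{n+1}a)$ partition $I$. Each is sent to the next by $\rho_\sigma(\gamma)$, which proves the claim.
\end{proof}

\subsection{The Euler number}
We use three classical facts about an action of $\Gamma$ by orientation-preserving homeomorphisms of a circle; see \cite{Gh}. Signs are chosen so that the action on $\partial\HH^2$ has Euler number $2g-2$.
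\begin{enumerate}
\item For any point $a$, the cyclic order of $(\gamma_0a,\gamma_1a,\gamma_2a)$ is a $2$-cocycle on $\Gamma$. Its value on the fundamental class is twice the Euler number.
\item The Euler number is an integer of absolute value at most $2g-2$.
\item If it equals $2g-2$, there is a continuous, equivariant, monotone map of degree one from the circle onto $\partial\HH^2$ (Matsumoto \cite{Ma}).
\end{enumerate}

\begin{Proposition}\label{p:eu}
The Euler number of $\rho_\sigma$ is $\frac12(\sigma_1+\dots+\sigma_{4g-4})$.
\end{Proposition}

\begin{proof}
Fix $a\in E$ and a cycle representing the fundamental class. By (1) and the definition of $o_\sigma$, the Euler number of $\rho_\sigma$ is $\sum k_i\sigma_i$, for real numbers $k_i$ that do not depend on $\sigma$. The Fuchsian action gives $\sum k_i=2g-2$.

Fix $i$, and take $\sigma_i=-1$ and all other signs equal to $+1$. The Euler number is $2g-2-2k_i$. By (2), $2k_i$ is a non-negative integer.

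Suppose that $k_i=0$, and let $h:S_\sigma\to\partial\HH^2$ be given by (3). For $\gamma\ne1$, choose $x\in S_\sigma$ such that $h(x)$ is not fixed by $\gamma$. Then $x$ is not fixed by $\rho_\sigma(\gamma)$, so Proposition \ref{p:ns} gives
$$h(\gamma^+)=\lim_{n\to+\infty}h(\rho_\sigma(\gamma)^nx)=\lim_{n\to+\infty}\gamma^nh(x)=\gamma^+.$$
Thus $h$ is the identity on $E$. As $h$ is monotone of degree one, $o_\sigma=o$. This fails for any triple whose center is a lift of $\Delta_i$.

Hence each of the $4g-4$ numbers $k_i$ is at least $\frac12$. Their sum is $2g-2$, so they all equal $\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:circ}]
Choose $\sigma$ with exactly $2g-2-e$ negative entries. By Proposition \ref{p:eu}, $\rho_\sigma$ has Euler number $e$. By Proposition \ref{p:ns}, it sends every non-trivial element to a hyperbolic homeomorphism.
\end{proof}

\end{document}
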